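\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Values of lower central words]{Values of lower central words in finite $p$-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-groups, commutators, lower central words}
\subjclass[2020]{20D15, 20F12, 20F14}

\begin{document}

\begin{abstract}
Let $G$ be a finite $p$-group in which $\gamma_r(G)$ is cyclic, or is $2$-generator with $p$ odd.
De las Heras and Morigi proved that all but one of the entries of $[x_1,\ldots,x_r]$ can be fixed so that this commutator still takes every value in $\gamma_r(G)$.
We give a short proof of their theorem.
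The entries are chosen by looking at a section of order at most $p^2$, and then one induction, which factors out a central subgroup at each step, settles all cases together.
The version for pro-$p$ groups follows by compactness.
\end{abstract}

\maketitle

\section{Introduction}

A group word $w$ can be evaluated at any tuple of elements of a group $G$.
The elements obtained in this way form the set $G_w$ of $w$-values, and they generate the verbal subgroup $w(G)$.
We are concerned with the lower central words $\gamma_r=[x_1,\ldots,x_r]$, whose verbal subgroups are the terms of the lower central series, and with the question of when every element of $\gamma_r(G)$ is a single $\gamma_r$-value.

Most of what is known concerns $r=2$.
Rodney \cite{R} obtained $G'=G_{\gamma_2}$ for nilpotent groups in which $G'$ is cyclic.
For a finite $p$-group with $G'$ abelian, Guralnick \cite{G} allowed two generators for $G'$, and three if $p\ge5$.
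Commutativity was removed from these two results by Fern\'andez-Alcober and de las Heras \cite{DF} and by de las Heras \cite{D}, respectively.

For general $r$, the cyclic case goes back to Dark and Newell \cite{DN}, and Guralnick \cite{G2,G3} dealt with an abelian $2$-generator $\gamma_r(G)$ for $p\ge5$, giving also a counterexample for $p=2$.
De las Heras and Morigi \cite{HM} then established the next two theorems.

\begin{theoremA}
Let $r\ge2$ and let $G$ be a finite $p$-group.
Suppose that $\gamma_r(G)$ is cyclic, or that $p$ is odd and $\gamma_r(G)$ is $2$-generator.
Then, for some position $j\in\{1,\ldots,r\}$ and some elements $x_i\in G$ $(i\ne j)$,
$$
\gamma_r(G)=\{[x_1,\ldots,x_{j-1},g,x_{j+1},\ldots,x_r]\mid g\in G\}.
$$
\end{theoremA}

\begin{theoremB}
The same conclusion holds for a pro-$p$ group $G$ if the closed subgroup $\gamma_r(G)$ is procyclic, or if $p$ is odd and this subgroup is topologically $2$-generator.
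\end{theoremB}

Our purpose is to give a simpler proof of Theorem A.
The only earlier proof of the full statement that we know is that of \cite{HM}.
It treats four cases separately and covers $\gamma_r(G)$ along a whole normal series, keeping track of all conjugates of the fixed entries.
Here, writing $f(g)$ for the commutator in Theorem A, we only look for one element $e\in G$ and one central element $z\ne1$ such that
$$
f(eg)=f(g)z\qquad\text{for all }g\in G.
$$
Induction applied to $G/\langle z\rangle$ does the rest.
Since the computation takes place at the bottom of the group, an exact identity with a short proof (Lemma~\ref{power}) replaces the three power lemmas of \cite{HM}.
The fixed entries are also chosen directly, with no induction on $r$ and without the subgroups $D_r(U)$, $E_r(U)$ and $C_i^r(G)$ of that paper.
We assume only standard commutator calculus, the Hall--Petresco identity and textbook facts on powerful groups.
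In particular, we use neither the case $r=2$ nor Blackburn's theorem \cite{B} on $2$-generator derived subgroups.

Several ideas are inherited.
Powerful groups and the substitution of $p$-power powers in the free entry are used in \cite{DF} and \cite{HM}.
The centralizer $C$ of Section~\ref{section entries} comes from \cite{G}, and its variant for $p=2$ from \cite{DF,HM}.
Moving an entry from $C$ as far to the right as possible is the device used in \cite[Section~3]{HM} when $p=2$; we observe that it works for odd primes too.
The substitution of $[c,t]$ in Lemma~\ref{entries} is taken from \cite[Section~6]{HM}, and the compactness argument for Theorem~B follows \cite{DF,HM}.

\medskip
\textit{Notation and organization.\/}
Commutators are left-normed, with $[x,y]=x^{-1}y^{-1}xy$.
We write $[L,_s\,H]$ for $[L,H,\ldots,H]$ with $s$ copies of $H$, and likewise for elements.
For $s=0$, the expressions $[L,_s\,H]$ and $[u,y_1,\ldots,y_s]$ mean $L$ and $u$.
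The upper central series of $G$ is $1=Z_0\le Z_1\le\cdots$.
For any positive integer $n$ we put $L^n=\langle x^n\mid x\in L\rangle$, and $d(L)$ is the least size of a generating set of $L$.

Section~\ref{section preliminaries} contains the facts on commutators and powers.
We choose the fixed entries in Section~\ref{section entries}, and prove Theorems A and B in Sections~\ref{section A} and~\ref{section B}.

\section{Preliminaries}
\label{section preliminaries}

We take for granted the identities $[xy,z]=[x,z]^y[y,z]$ and $[x,yz]=[x,z][x,y]^z$, and the inclusion $[L,G']\le[L,G,G]$ for $L\trianglelefteq G$.
Recall also that, modulo $\gamma_{k+1}(G)$, a commutator of weight $k$ is a homomorphism in each entry and can be rearranged by antisymmetry and the Jacobi identity.
The first two lemmas are standard.

\begin{lemma}
\label{centre}
Let $G$ be a group, $s\ge0$ and $u,y_1,\ldots,y_s\in G$. If $b\in Z_{s+1}$, then
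$$
[ub,y_1,\ldots,y_s]=[u,y_1,\ldots,y_s][b,y_1,\ldots,y_s].
$$
In particular, $[u,y_1,\ldots,y_s]$ depends on $u$ only through the coset $uZ_s$.
\end{lemma}
\begin{proof}
This is trivial for $s=0$.
For $s\ge1$ we have $[ub,y_1]=[u,y_1][u,y_1,b][b,y_1]$, where $[u,y_1,b]\in[G',Z_{s+1}]\le Z_{s-1}$ and $[b,y_1]\in Z_s$.
Now apply induction on $s$.
\end{proof}

\begin{lemma}
\label{HP}
Let $H$ and $M$ be normal subgroups of a group $G$, and let $h\in H$ and $y\in G$ satisfy $[h,y]\in M$.
For every $n\ge1$ there are $c_i\in[M,_{i-1}\,H]$ such that
$$
[h,y]^n=[h^n,y]\,c_2^{\binom n2}\cdots c_n^{\binom nn}.
$$
\end{lemma}
\begin{proof}
The Hall--Petresco identity \cite[Appendix~1]{Ber} states that $h^nv^n=(hv)^nc_2^{\binom n2}\cdots c_n^{\binom nn}$ with $c_i\in\gamma_i(\langle h,v\rangle)$.
Take $v=[h,y]$, so that $(hv)^n=(h^n)^y$.
As $\langle h,v\rangle\le H$ and $\langle h,v\rangle'\le[M,H]$, we get $c_i\in[M,_{i-1}\,H]$.
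\end{proof}

A finite $p$-group $P$ is powerful if $P'\le P^q$, where
$$
q=p\ \text{ for $p$ odd},\qquad q=4\ \text{ for $p=2$}.
$$
For such a group and positive integers $m,n$, the following hold \cite[Theorems~2.7 and~2.9]{DDMS}; note that $P^n$ depends only on the $p$-part of $n$.
\begin{itemize}
\item[(P1)] $|P:P^p|=p^{d(P)}$, and $d(K)\le d(P)$ for all $K\le P$.
\item[(P2)] $(P^m)^n=P^{mn}$.
\item[(P3)] If $P=\langle X\rangle$, then $P^n=\langle x^n\mid x\in X\rangle$.
\end{itemize}

\emph{From here to the end of Section~\ref{section A}, $G$ and $r$ are as in Theorem A}, and
$$
N=\gamma_r(G),\qquad U=\gamma_{r+1}(G)N^p.
$$
Thus the hypothesis reads $d(N)\le\min\{2,p-1\}$.
It passes to every quotient of $G$, and $N$ and $U$ map onto the corresponding subgroups of the quotient.

\begin{lemma}
\label{powerful}
Let $L\le N$ be normal in $G$. Then:
\begin{itemize}
\item[(i)] $L$ is powerful.
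\item[(ii)] $[L,_{i-1}\,G]\le L^i$ for every $i\ge1$.
\item[(iii)] If $L^n=1$, then $(L^i)^{\binom ni}=1$ for $1\le i\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $p=2$, then $L$ is cyclic.
For odd $p$ we show that every normal subgroup $K$ of $G$ with $K\le G'$ and $d(K)\le2$ is powerful; this applies first to $N$ and then, by (P1), to $L$.
The argument is classical.
If $K'\not\le K^p$, factor out $K^p$ and then a normal subgroup of $G$ of index $p$ in $K'$.
Now $K$ is non-abelian of order $p^3$.
It contains a normal subgroup $A$ of $G$ of order $p^2$, and $[A,K]\le[A,G,G]=1$.
So $K/Z(K)$ is cyclic, a contradiction.

(ii) By (P1) we have $|L:L^p|\le p^{p-1}$, whence $[L,_{p-1}\,G]\le L^p$.
Repeating this with $L^p,L^{p^2},\ldots$ gives $[L,_{v(p-1)}\,G]\le L^{p^v}$ for all $v\ge0$.
If $p^v$ is the $p$-part of $i$, then $L^i=L^{p^v}$ and $i-1\ge p^v-1\ge v(p-1)$.

(iii) Use (P2) and $i\binom ni=n\binom{n-1}{i-1}$.
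\end{proof}

The next lemma is our tool for moving a power through a commutator.

\begin{lemma}
\label{power}
Let $n\ge1$ and $s\ge0$, and let $M\le G'$ and $L\le N$ be normal subgroups of $G$ with $L^n=1$.
\begin{itemize}
\item[(i)] If $[M,_{s+1}\,G]\le L$, then $[m^n,y_1,\ldots,y_s]=[m,y_1,\ldots,y_s]^n$ for all $m\in M$ and $y_1,\ldots,y_s\in G$.
\item[(ii)] If $[M,_s\,G]\le L$, then $M^n\le Z_s$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $s$, part (ii) follows from (i).
We prove (i) by induction on $s$, for all $n$, $M$ and $L$ at once; the case $s=0$ is trivial.
Let $s\ge1$.
By Lemma~\ref{HP},
$$
[m,y_1]^n=[m^n,y_1]\,c_2^{\binom n2}\cdots c_n^{\binom nn},
\qquad c_i\in[[M,G],_{i-1}\,G']\le[M,_{i+1}\,G].
$$
By Lemma~\ref{powerful}, we have $[[M,_{i+1}\,G],_{s-1}\,G]\le[L,_{i-1}\,G]\le L^i$ and $(L^i)^{\binom ni}=1$.
So (ii) for $s-1$ gives $c_i^{\binom ni}\in Z_{s-1}$.
Lemma~\ref{centre}, followed by (i) for $s-1$ and $[M,G]$, now yields
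\[
[m^n,y_1,\ldots,y_s]=[[m,y_1]^n,y_2,\ldots,y_s]=[m,y_1,\ldots,y_s]^n.\qedhere
\]
\end{proof}

\begin{lemma}
\label{shift}
We have $[N^q,_{i-2}\,G]\le U^i$ for every $i\ge2$.
\end{lemma}
\begin{proof}
If $p\nmid i$, then $U^i=U\ge N^q$.
Next let $i=p$.
If $p=2$, then $U=N^2$ and $N^q=U^2$.
If $p$ is odd, Lemma~\ref{power}(ii) in $G/U^p$, with $M=N$, $L=U$, $n=p$ and $s=1$, gives $[N^p,G]\le U^p$.
Finally, for $i=pk$, the case $i=p$ and Lemma~\ref{powerful}(ii) give
\[
[N^q,_{i-2}\,G]\le[U^p,_{i-p}\,G]\le[U^p,_{k-1}\,G]\le(U^p)^k=U^i.\qedhere
\]
\end{proof}

\section{Preliminaries for the proof of Theorem A: the fixed entries}
\label{section entries}

When $G$ acts trivially on $N/N^q$, the entries will be provided by the following observation.

\begin{lemma}
\label{multilinear}
Let $V$ be an elementary abelian $p$-group of order at most $p^2$.
Suppose that $\beta\colon G\times\cdots\times G\to V$ is a homomorphism in each variable and that its values generate $V$.
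Then all variables but one can be fixed so that the resulting homomorphism $G\to V$ is onto.
\end{lemma}
\begin{proof}
This is clear if $|V|\le p$.
Otherwise choose tuples $\mathbf x,\mathbf y$ with $V=\langle\beta(\mathbf x),\beta(\mathbf y)\rangle$ which differ in as few positions as possible, and let $j$ be one of these positions.
Letting the $j$-th entry vary in $\mathbf x$ and in $\mathbf y$ gives non-trivial homomorphisms $\varphi,\psi\colon G\to V$.
No group is the union of two proper subgroups, so some $g\in G$ lies outside both kernels.
If neither map is onto, then $\langle\varphi(g)\rangle=\langle\beta(\mathbf x)\rangle$ and $\langle\psi(g)\rangle=\langle\beta(\mathbf y)\rangle$.
Putting $g$ in position $j$ of both tuples then contradicts their choice.
\end{proof}

Once a position $j$ and elements $x_i\in G$ $(i\ne j)$ are given, we write
$$
a=[x_1,\ldots,x_{j-1}],\qquad s=r-j,\qquad f(g)=[a,g,x_{j+1},\ldots,x_r].
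$$
Here $2\le j\le r$.
Note that $f(G)\subseteq N$ and $f(G')\subseteq\gamma_{r+1}(G)$.

\begin{lemma}
\label{entries}
One can choose $j\in\{2,\ldots,r\}$, the elements $x_i$ and a normal subgroup $C$ of $G$ so that:
\begin{itemize}
\item[(a)] $N=\langle f(C)\rangle U$.
\item[(b)] $U=\langle f(G')\rangle N^p$.
\item[(c)] $[\gamma_j(G),C,_s\,G]\le N^q$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $C=C_G(N/N^q)$.
If $C=G$, then $\gamma_{r+1}(G)\le N^q$, so (b) and (c) hold for any choice.
For (a), apply Lemma~\ref{multilinear} to $V=N/U$ and $\beta(g_1,\ldots,g_r)=[g_1,\ldots,g_r]U$.
If this gives $j=1$, interchange the first two entries, which only inverts $\beta$.

Now let $C\ne G$.
Since $|N:N^q|\le p^2$, both $N/U$ and $U/N^q$ have order $p$, and so $\gamma_{r+2}(G)\le[U,G]\le N^q$.
Moreover $|G:C|=p$, because $G/C$ is a $p$-group of automorphisms of a group of order $p^2$.
Write $G=\langle t\rangle C$.
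For $2\le k\le r+1$ put
$$
K_k=[\gamma_{k-1}(G),C,_{r+1-k}\,G].
$$
This subgroup is generated by the commutators $[g_1,\ldots,g_{r+1}]$ with $g_k\in C$.
As $G/C$ is cyclic, we have $[G,C]=G'$ and $K_2=\gamma_{r+1}(G)\not\le N^q$, whereas $K_{r+1}=[N,C]\le N^q$.
Let $j$ be the largest index with $K_j\not\le N^q$.
Then $2\le j\le r$, and (c) is the inclusion $K_{j+1}\le N^q$.

Choose $x_1,\ldots,x_{j-1}\in G$ and $c\in C$ with $[a,c,g_{j+1},\ldots,g_{r+1}]\notin N^q$ for some $g_k\in G$.
Modulo $N^q$ this commutator is a homomorphism in each $g_k$, and it vanishes for $g_k\in C$ by the maximality of $j$.
It is therefore congruent to a power of $w=[a,c,_{s+1}\,t]$, so $w\notin N^q$.

Set $x_{j+1}=\cdots=x_r=t$.
Then $w=[f(c),t]$, so $f(c)\notin U$, which proves (a).
By the Jacobi identity and (c),
$$
f([c,t])=[a,[c,t],_s\,t]\equiv[a,c,t,_s\,t]\,[a,t,c,_s\,t]^{-1}\equiv w\pmod{N^q}.
$$
Hence $f([c,t])$ generates $U$ modulo $N^q$, which proves (b).
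\end{proof}

\section{Proof of Theorem A}
\label{section A}

Theorem A follows from Lemma~\ref{entries} and the next result.

\begin{theorem}
\label{lifting}
Suppose that $j\in\{2,\ldots,r\}$, the elements $x_i$ and a normal subgroup $C$ of $G$ satisfy conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Lemma~\ref{entries}.
Then $f(G)=N$.
\end{theorem}
\begin{proof}
The three conditions pass to quotients of $G$, with $C$ and the $x_i$ replaced by their images.
We argue by induction on $|N|$, and may assume $N\ne1$.
Let $pn$ be the exponent of $N$, and put
$$
(H,M,L)=
\begin{cases}
(C,\ \gamma_j(G),\ U)&\text{if }U^n=1,\\
(G',\ \gamma_{j+1}(G),\ N^p)&\text{if }U^n\ne1.
\end{cases}
$$
In both cases $L^n=1$ and $[a,H]\le M\le G'$.
By (a) and (b), the subgroup $P=\langle f(H)\rangle L$ equals $N$ in the first case and $U$ in the second.
Thus $P$ is powerful and $P^n\ne1$, and (P3) provides $h\in H$ with
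$$
z:=f(h)^n\ne1.
$$
We also have
\begin{equation}
\label{inclusions}
[M,_{s+1}\,G]\le L
\qquad\text{and}\qquad
[M,H,_{s+i-2}\,G]\le L^i\quad(i\ge2).
\end{equation}
In the first case these follow from $\gamma_{r+1}(G)\le U$ and from (c) with Lemma~\ref{shift}.
In the second case $\gamma_{r+2}(G)\le N^p=L$, since $|N:N^p|\le p^2$, and then $[M,H,_{s+i-2}\,G]\le\gamma_{r+i+1}(G)\le[L,_{i-1}\,G]\le L^i$ by Lemma~\ref{powerful}(ii).

Now Lemma~\ref{HP} gives
$$
[h,a]^n=[h^n,a]\,c_2^{\binom n2}\cdots c_n^{\binom nn},
\qquad c_i\in[M,H,_{i-2}\,G].
$$
By \eqref{inclusions}, Lemma~\ref{powerful}(iii) and Lemma~\ref{power}(ii), every $c_i^{\binom ni}$ lies in $Z_s$.
Taking inverses, we get $[a,h^n]\equiv b\pmod{Z_s}$, where $b=[a,h]^n$.
By the first inclusion in \eqref{inclusions}, the two parts of Lemma~\ref{power} show that
$$
[b,x_{j+1},\ldots,x_r]=f(h)^n=z
\qquad\text{and}\qquad
b\in Z_{s+1}.
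$$
In particular, $z$ is central.
For every $g\in G$ we have
$$
[a,h^ng]=[a,g][a,h^n]^g\equiv[a,g]\,b\pmod{Z_s},
$$
and so, by Lemma~\ref{centre},
\begin{equation}
\label{translation}
f(h^ng)=f(g)z.
\end{equation}
Hence $f(G)=f(G)\langle z\rangle$.
The induction hypothesis for $G/\langle z\rangle$ says that $f(G)\langle z\rangle=N$, and the theorem follows.
\end{proof}

\begin{remark}
By \eqref{translation}, the fibres of $f$ over $u$ and over $uz$ have the same size.
The same induction therefore shows that $f$ takes each value in $\gamma_r(G)$ exactly $|G:\gamma_r(G)|$ times.
\end{remark}

\section{Proof of Theorem B}
\label{section B}

\begin{proof}[Proof of Theorem B]
The choices of a position $j$ and of $r-1$ fixed entries form a compact space $X=\{1,\ldots,r\}\times G\times\cdots\times G$.
Each $\xi\in X$ determines a continuous map $f_\xi\colon g\mapsto[x_1,\ldots,x_{j-1},g,x_{j+1},\ldots,x_r]$.
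For an open normal subgroup $K$ of $G$, let
$$
X_K=\{\xi\in X\mid f_\xi(G)K=\gamma_r(G)K\}.
$$
This set is non-empty by Theorem A for $G/K$, and it is closed because membership depends only on $j$ and the cosets $x_iK$.
Since $X_{K_1\cap K_2}\subseteq X_{K_1}\cap X_{K_2}$, compactness gives a point $\xi$ lying in every $X_K$.
The set $f_\xi(G)$ is compact, hence closed, and therefore
\[
f_\xi(G)=\bigcap_K f_\xi(G)K=\bigcap_K\gamma_r(G)K=\gamma_r(G).\qedhere
\]
\end{proof}

\end{document}
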